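\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title[Fischer decompositions of finite order]{Fischer decompositions and the Khavinson--Shapiro conjecture for entire functions of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be a non-zero real polynomial in $d\geq 3$ variables. Suppose that every entire function $f$ of order zero has a decomposition
\begin{equation*}
f=\psi q+h\text{ and }\Delta h=0,
\end{equation*}
where $q$ and $h$ are entire and $h$ has finite order. We prove that $\deg\psi\leq 2$. From this we deduce the Khavinson--Shapiro conjecture for entire functions of finite order: ellipsoids are the only bounded domains in $\R^d$, $d\geq3$, on which the Dirichlet problem with entire data of finite order always has an entire solution of finite order. The boundary is not assumed to be smooth or algebraic, and no bound on the order of the solutions is prescribed.
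\end{abstract}

\maketitle

\section{Introduction}

On an ellipsoid in $\R^d$, the Dirichlet problem with polynomial data has a polynomial solution. D. Khavinson and H. S. Shapiro proved in \cite{KhSh92} that entire data likewise lead to an entire solution, and they conjectured that each of these properties characterizes ellipsoids among bounded domains. D. Armitage \cite{Armi04} then showed that on an ellipsoid the order of the solution does not exceed the order of the data. H. Render and J. M. Aldaz \cite{ReAl22} recovered his theorem from a general result on Fischer decompositions of entire functions of finite order. Our aim is to prove the converse.

Much of the work on the conjecture concerns the plane, see \cite{ChSi01}, \cite{HaSh94}, \cite{KhSt10} and \cite{Lund09}. Its polynomial form for $d=2$ was recently proved by F. Shao and W. Zhan \cite{ShZh26}. In higher dimensions, Render \cite{Rend08} proved the conjecture for algebraic boundaries whose defining polynomial has a leading term with a non-negative, non-constant factor. In \cite{Rend17} he treated boundaries composed of several algebraic hypersurfaces. The polynomial form is closely tied, by \cite{Rend16}, to a conjecture going back to Chamberland and Siegel \cite{ChSi01}: if every polynomial can be written as $\psi q+h$ with polynomials $q$ and $h$, where $h$ is harmonic, then the real polynomial $\psi$ has degree at most two. Lundberg and Render \cite{LuRe11} confirmed this when $\deg q$ exceeds the degree of the data by at most a constant.

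Let us fix some terminology. We write $E(\C^d)$ for the space of entire functions, with the topology of locally uniform convergence. The \emph{order} of $f\in E(\C^d)$ is the infimum of all $\rho>0$ for which $f(z)\exp(-|z|^\rho)$ is bounded. An entire function $h$ is \emph{harmonic} if $\Delta h=0$. The \emph{leading term} of a polynomial is its homogeneous part of highest degree. As in \cite{ReAl22}, Fischer decompositions are not required to be unique.

Our first main result places no restriction on the leading term.

\begin{theorem}\label{ThmMain1}
Let $d\geq3$ and let $\psi\neq0$ be a polynomial with real coefficients. Suppose that for every entire function $f$ of order zero there are an entire function $q$ and an entire function $h$ of finite order with
\begin{equation}\label{eqdecomp}
f=\psi q+h\text{ and }\Delta h=0.
\end{equation}
Then $\deg\psi\leq2$.
\end{theorem}

\begin{proof}
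Assume that $k=\deg\psi\geq3$. The hypothesis is invariant under rigid motions, so we may take $\psi$ to be normalized as in Section \ref{SecRem}. If $\psi$ is homogeneous, we compare homogeneous parts in (\ref{eqdecomp}). The harmonic polynomials have codimension $\dim\cP_{N-2}$ in the space $\cP_N$ of homogeneous polynomials of degree $N$, so we get $\dim\cP_{N-2}\leq\dim\cP_{N-k}$, which is false. If $\psi$ is not homogeneous, then Proposition \ref{PropSmall} contradicts Theorem \ref{ThmCoercive}.
\end{proof}

The second main result is the characterization of ellipsoids.

\begin{theorem}\label{ThmMain2}
Let $d\geq3$. For a bounded domain $\Omega\subset\R^d$ the following statements are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ is an ellipsoid.
\item[(b)] Every entire function of finite order agrees on $\partial\Omega$ with an entire harmonic function of finite order.
\item[(c)] Every entire function of order zero agrees on $\partial\Omega$ with an entire harmonic function of finite order.
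\end{enumerate}
\end{theorem}

\begin{proof}
Armitage's theorem, see \cite[Theorem 1]{Armi04} or \cite[Theorem 2]{ReAl22}, shows that (a) implies (b), and (c) is a special case of (b).

Assume (c). Let $h$ be the solution for the data $x\cdot x=x_1^2+\dots+x_d^2$, and put $g=x\cdot x-h$. By the maximum principle, $g$ is real on $\R^d$ and negative in $\Omega$. Its zero set $X\subset\C^d$ contains $\partial\Omega$ and is invariant under conjugation. Let $\Gamma$ be the set of points of $\partial\Omega$ at which $X$ is a complex manifold. The singular locus of $X$ has complex dimension at most $d-2$, so $\partial\Omega\setminus\Gamma$ has Hausdorff dimension at most $d-2$.

Near a point of $\Gamma$, the set $X\cap\R^d$ is a real analytic hypersurface with complexification $X$. This hypersurface does not meet $\Omega$, and its two sides do not meet $\partial\Omega$. Hence one of the sides lies in $\Omega$, and the hypersurface lies in $\partial\Omega$. Let $V$ be the union of the irreducible components of $X$ which meet $\Gamma$. Then $V$ is invariant under conjugation, and every entire function vanishing on $\partial\Omega$ vanishes on $V$. By Theorem \ref{ThmAlg} below, $V$ is the zero set of a squarefree polynomial $\psi$, which we may take to be real (put $\psi=1$ if $V$ is empty). Entire functions vanishing on $V$ are divisible by $\psi$, so Theorem \ref{ThmMain1} gives $\deg\psi\leq2$.

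Let $U$ be a component of $\{x\in\R^d:\psi(x)\neq0\}$ which meets $\Omega$. Since $U\cap\partial\Omega$ has dimension at most $d-2$, the set $U\setminus\partial\Omega$ is connected and dense in $U$. It is therefore contained in $\Omega$, and $U$ is bounded. For a polynomial of degree at most two this means that $U$ is an ellipsoid and is the only bounded component. Consequently $\Omega\subset U\subset\overline\Omega$. Thus $g$ vanishes on $\partial U$, and so it is negative in $U$. Hence $U$ contains no point of $\partial\Omega$, and $\Omega=U$.
\end{proof}

We study the order through homogeneous expansions, as in \cite{ReAl22}, and our argument resembles the one in that paper in outline. There, a lower bound for multiplication by the leading term is proved in $L^2(\Sph)$, one degree at a time. The terms of lower degree form a triangular perturbation, which is removed by iteration, and the homogeneous expansion turns the resulting estimate into a statement about the order. If the leading term changes sign it may divide harmonic polynomials, and the lower bound is lost. We show that a substitute holds outside a vanishing proportion of the dimensions, and we handle the terms of lower degree by an estimate for determinants, which tolerates such exceptions. A count of dimensions, in the spirit of \cite{LuRe11}, completes the argument.

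The lower bound comes from repeated reflections of great circles in the zero cone of the leading term. These play the role of the planar lightning bolts in \cite{HaSh94} and \cite{Lund09}. Eigenfunctions vanishing on a fixed hypersurface have been studied by Bourgain and Rudnick \cite{BoRu11} and, with microlocal methods and statements of density one, by Toth and Zelditch \cite{ToZe21}. When the cone consists of mirrors of a finite reflection group, the leading term does not suffice, and we also use the next term of $\psi$.

We emphasize what is not proved here. Theorem \ref{ThmMain2} does not exclude a domain on which all entire data have entire solutions, but some data of order zero have a solution of infinite order. Nor does it settle the polynomial form of the conjecture for $d\geq3$.

\section{Entire functions of finite order}

From now on $d\geq3$. Polynomials have complex coefficients unless they are called real. Let $\cP_{\leq n}$ be the space of polynomials of degree at most $n$, and let $\cH_N\subset\cP_N$ and $\cH_{\leq n}\subset\cP_{\leq n}$ be the subspaces of harmonic polynomials. Then, see \cite{ABR01},
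\begin{equation}\label{eqdim}
\dim\cH_{\leq n}=\frac{2n^{d-1}}{(d-1)!}+O(n^{d-2}).
\end{equation}
We denote the homogeneous parts of $f$ by $f_N$. For polynomials we use the Hilbert space norm given by
\begin{equation*}
\|f\|^2=\sum_N\|f_N\|^2_{L^2(\Sph)},
\end{equation*}
where the unit sphere has total measure one.

Factors of exponential size will be harmless. We write
\begin{equation*}
A\preceq B\quad\text{if}\quad A\leq e^{Cn}B,
\end{equation*}
where $C$ depends neither on $n\geq1$ nor on the polynomials of degree $O(n)$ under consideration. In this sense $\|f\|$ is equivalent to the sum of the moduli of the coefficients of $f$, and to the maximum of $|f|$ on any fixed ball in $\C^d$. This follows from Cauchy's estimates and the comparison of norms of homogeneous polynomials, cf. \cite[Section 2]{ReAl22}. Differentiation, multiplication by a fixed polynomial and fixed affine substitutions have norm $\preceq1$.

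\begin{lemma}\label{LemCauchy}
Let $H$ be a hyperplane through $0$ with unit normal $v$, and let $\sigma$ be the reflection in $H$. For $Y\in\cH_{\leq n}$ and $q\in\cP_{\leq n}$ we have
\begin{equation*}
\|Y+Y\circ\sigma\|\preceq\|Y|_H\|\quad\text{and}\quad\|Y\|\preceq\|Y-(v\cdot x)^2q\|.
\end{equation*}
\end{lemma}

\begin{proof}
Take $H=\{x_1=0\}$, and let $g_0$ and $g_1$ be the restrictions of $Y$ and $\partial_1Y$ to $H$. Then
\begin{equation*}
Y=\sum_{i\geq0}(-1)^i\left(\frac{x_1^{2i}}{(2i)!}\Delta^ig_0+\frac{x_1^{2i+1}}{(2i+1)!}\Delta^ig_1\right).
\end{equation*}
On $\cP_{\leq n}$, with the sum of the moduli of the coefficients as norm,
\begin{equation}\label{eqLap}
\|\Delta^i\|\leq n(n-1)\cdots(n-2i+1)\leq2^n(2i)!\leq2^n4^i\,i!^2.
\end{equation}
Thus the even part of $Y$ is controlled by $g_0$, and $Y$ is controlled by $g_0$ and $g_1$. These two polynomials do not change when $x_1^2q$ is subtracted from $Y$.
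\end{proof}

An entire function $f$ has order at most $\rho$ if and only if $\|f_N\|=O(N!^{-1/(\rho+\varepsilon)})$ for every $\varepsilon>0$. A standard category argument now shows that solutions of finite order are extremely close to polynomials of controlled degree.

\begin{proposition}\label{PropTrunc}
Let $I$ be a closed linear subspace of $E(\C^d)$. Suppose that every entire function of order zero is congruent modulo $I$ to an entire harmonic function of finite order. Then there are an integer $K\geq2$ and a linear map $f\mapsto h$, from polynomials to entire harmonic functions, such that $f-h\in I$ and, for each fixed $r\geq1$,
\begin{equation}\label{eqtail}
\sum_{N>Kn}r^N\|h_N\|\preceq\frac{\|f\|}{n!}\quad\text{for }f\in\cP_{\leq n}.
\end{equation}
\end{proposition}

\begin{proof}
The functions of order zero form a Fr\'echet space $E_0$ under the norms $\sup_NN!^a\|f_N\|$, $a=1,2,\dots$. For $j=1,2,\dots$ let $F_j$ be the Banach space of entire harmonic functions with $\sup_NN!^{1/j}\|h_N\|<\infty$. The spaces
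\begin{equation*}
\{(f,h)\in E_0\times F_j:f-h\in I\}
\end{equation*}
are closed, and their projections cover $E_0$. By Baire's theorem one of the projections has a range of second category, so it is onto and open \cite[Theorem 2.11]{Rudi91}. Hence there are $a$, $j$ and $C$ such that each monomial $x^\beta$ is congruent to some $h\in F_j$ of norm at most $C|\beta|!^a$. We extend this choice linearly and obtain
\begin{equation*}
\|h_N\|\preceq n!^aN!^{-1/j}\|f\|\quad\text{for all }f\in\cP_{\leq n}\text{ and all }N.
\end{equation*}
Put $K=j(a+1)$. Since $N!\geq n!^K(N-Kn)!$ for $N>Kn$, the estimate (\ref{eqtail}) follows.
\end{proof}

For $f\in\cP_{\leq n}$ we call $h_0+\dots+h_{Kn}$ the \emph{truncated solution}.

\begin{theorem}\label{ThmAlg}
Let $V\subset\C^d$ be a closed analytic set of pure dimension $d-1$. If every entire function of order zero agrees on $V$ with an entire harmonic function of finite order, then $V$ is algebraic.
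\end{theorem}

\begin{proof}
For $z\in\C^d$ let $\widehat z=(1,z)/\sqrt{1+|z|^2}$. The Fubini--Study distance between $z$ and $z'$ is $\arccos|\langle\widehat z,\widehat z'\rangle|$. By a theorem of Bishop \cite{Bish64} and Stoll \cite{Stol64}, $V$ is algebraic if its $(2d-2)$-dimensional Hausdorff measure for this distance is finite. We apply Proposition \ref{PropTrunc} to the space of functions vanishing on $V$.

Let $V_0\subset V$ be compact, and let $z_1,\dots,z_J\in V_0$ have mutual distances at least $A/\sqrt n$. By comparison of volumes in projective space, $J=O(n^d)$, and at most $C_d(s+1)^{2d}$ of the points lie within distance $(s+1)A/\sqrt n$ of a given one. Since $\cos t\leq e^{-t^2/2}$ on $[0,\pi/2]$, we can fix $A$, depending only on $d$, so that
\begin{equation*}
\sum_{j\neq i}|\langle\widehat z_i,\widehat z_j\rangle|^n\leq C_d\sum_{s\geq1}(s+1)^{2d}e^{-s^2A^2/2}\leq\frac12 .
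\end{equation*}
Consider $f(x)=\sum_jc_j\langle(1,x),\widehat z_j\rangle^n$ with $\max|c_j|=1$. Then $\|f\|\preceq1$, and $|f(z_i)|\geq1/2$ whenever $|c_i|=1$. If $J>\dim\cH_{\leq Kn}$, we can choose the $c_j$ so that the truncated solution is zero. Then (\ref{eqtail}) gives $|f|\preceq1/n!$ on $V_0$, which is impossible for large $n$.

For large $n$ the set $V_0$ is therefore covered by $\dim\cH_{\leq Kn}$ balls of radius $A/\sqrt n$. By (\ref{eqdim}), its Hausdorff measure is bounded by a constant depending only on $d$ and $K$. The same bound then holds for $V$.
\end{proof}

\section{Estimates for the remainder}\label{SecRem}

Let $B_n:X_n\to X_n'$ be linear maps between finite dimensional Hilbert spaces, with $\dim X_n=O(n^{d-1})$ and $\|B_n\|\preceq1$. We call the sequence \emph{almost coercive} if for every $\varepsilon>0$ there is an $M>0$ such that, for all large $n$,
\begin{equation*}
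\|B_nu\|\geq e^{-Mn}\|u\|
\end{equation*}
on a subspace of codimension at most $\varepsilon n^{d-1}$. Equivalently, at most $\varepsilon n^{d-1}$ singular values of $B_n$ are smaller than $e^{-Mn}$.

\begin{lemma}\label{LemTri}
Suppose that each $B_n$ is block triangular with respect to orthogonal decompositions of $X_n$ and $X_n'$. If the block diagonal parts are almost coercive, then so are the maps $B_n$.
\end{lemma}

\begin{proof}
Given $\varepsilon$, choose $M$ for the diagonal parts. In each diagonal block keep the singular vectors belonging to singular values at least $e^{-Mn}$. The compression $\widetilde B_n$ of $B_n$ to these vectors and their images is a square block triangular matrix of some size $D\geq\dim X_n-\varepsilon n^{d-1}$. It satisfies
\begin{equation*}
|\det\widetilde B_n|\geq e^{-MnD}\quad\text{and}\quad\|\widetilde B_n\|\leq e^{Cn}
\end{equation*}
with $C>0$. If $j$ of its singular values are smaller than $e^{-M'n}$, then $jM'\leq(M+C)D$. For a sufficiently large constant $M'$ this gives $j\leq\varepsilon n^{d-1}$. Since $\|B_nu\|\geq\|\widetilde B_nu\|$, the required estimate holds on a subspace of codimension at most $2\varepsilon n^{d-1}$.
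\end{proof}

Let $\psi$ be a real polynomial of degree $k\geq1$ with leading term $P$. If $\psi$ is not homogeneous, write
\begin{equation*}
\psi=P+\varphi+\text{terms of lower degree},\qquad0\neq\varphi\in\cP_{k-l},\quad1\leq l\leq k.
\end{equation*}
We call $\psi$ \emph{normalized} if $P$ contains the monomial $x_d^k$, and either $\psi=P$ or $\varphi$ is not a directional derivative $\partial_aP$ with $a\in\R^d$. The first condition is achieved by a rotation. If $\varphi=\partial_aP$, then $\psi(x-a)$ has no term of degree $k-1$, so the second is achieved by a translation.

For normalized $\psi$, division with respect to $x_d$ gives
\begin{equation*}
f=\psi\,T_\psi f+R_\psi f,
\end{equation*}
where $R_\psi f$ has degree less than $k$ in $x_d$. The operators $T_\psi$ and $R_\psi$ do not increase the total degree. They have norm $\preceq1$ on $\cP_{\leq n}$, because the division takes at most $n$ steps, each of which multiplies the sum of the moduli of the coefficients by at most a constant. The same applies to $T_P$ and $R_P$.

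Given an integer $K\geq2$, we define
\begin{equation}\label{eqBn}
B_nu=\sum_{N>n}(R_\psi u)_N\quad\text{for }u\in X_n=\bigoplus_{n+k<N\leq Kn}\cH_N.
\end{equation}

\begin{proposition}\label{PropSmall}
Let $\psi$ be normalized, of degree $k\geq3$, and suppose that it satisfies the hypothesis of Theorem \ref{ThmMain1}. Then, for some $K$, the maps (\ref{eqBn}) are not almost coercive.
\end{proposition}

\begin{proof}
Apply Proposition \ref{PropTrunc} to the closed subspace $I=\psi E(\C^d)$. The bound for $R_\psi$ shows that it extends continuously to $E(\C^d)$, and the extension vanishes on $I$. Let $f\in\cP_{\leq n}$ have degree less than $k$ in $x_d$, and let $u$ be its truncated solution. Then $f=R_\psi f=R_\psi h$, so (\ref{eqtail}) gives
\begin{equation*}
\|f-R_\psi u\|\preceq\|f\|/n!.
\end{equation*}
For large $n$ it follows that $\|f\|\preceq\|u\|$. In particular $f\mapsto u$ is injective.

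The polynomials $f$ in question form a space of dimension $kn^{d-1}/(d-1)!+O(n^{d-2})$. By (\ref{eqdim}), those truncated solutions which belong to $X_n$ form a space of dimension at least
\begin{equation*}
\frac{(k-2)n^{d-1}}{(d-1)!}-O(n^{d-2}).
\end{equation*}
On this space $\|B_nu\|\leq\|f-R_\psi u\|\preceq\|u\|/n!$. For every $M$, this bound is eventually smaller than $e^{-Mn}\|u\|$.
\end{proof}

\begin{theorem}\label{ThmCoercive}
Let $\psi$ be real, normalized and not homogeneous. Then the maps (\ref{eqBn}) are almost coercive for every $K$.
\end{theorem}

\begin{proof}
For $Y\in\cP_N$ we have $Y=\psi T_PY+R_PY-(\psi-P)T_PY$, and hence
\begin{equation}\label{eqexpand}
R_\psi Y=R_PY-R_P(\varphi T_PY)+\text{terms of degree less than }N-l.
\end{equation}
The two displayed terms lie in $\cP_N$ and $\cP_{N-l}$. Thus $B_n$ is block triangular, and its diagonal blocks are the restrictions of $R_P$ to the spaces $\cH_N$. Observe that $Y-R_PY$ is divisible by every factor of $P$.

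If $P$ has a repeated real linear factor, then the diagonal parts are almost coercive by Lemma \ref{LemCauchy}. By Theorem \ref{ThmCone}, the same is true if $P$ has a factor of degree at least two which is irreducible over $\R$, or if $P$ is a product of pairwise non-proportional real linear forms whose reflections generate an infinite group. In these cases Lemma \ref{LemTri} applies.

It remains to consider a product of pairwise non-proportional real linear forms whose reflections generate a finite group. Let $\Pi$ act on each $\cP_N$ as the orthogonal projection onto the orthogonal complement of $R_P(\cH_N)$, and define
\begin{equation}\label{eqS}
SY=\big(R_PY,\ \Pi R_P(\varphi T_PY)\big).
\end{equation}
For $u\in X_n$ put
\begin{equation*}
B_n'u=\big((R_\psi u)_N,\ -\Pi(R_\psi u)_{N-l}\big)_{n+k<N\leq Kn}.
\end{equation*}
By (\ref{eqexpand}), the only part of $u$ of degree less than $N$ which contributes to $(R_\psi u)_{N-l}$ is $u_{N-l}$, and its contribution is removed by $\Pi$. So $B_n'$ is block triangular, with diagonal part $S|_{X_n}$. By Theorem \ref{ThmFlat} and Lemma \ref{LemTri}, the maps $B_n'$ are almost coercive. Since $\|B_n'u\|\leq\sqrt2\,\|B_nu\|$, so are the maps $B_n$.
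\end{proof}

\section{Estimates for the leading term}

In this section $P$ is a real homogeneous polynomial of degree $k$, of one of the following two kinds:
\begin{enumerate}
\item[(i)] $P$ is irreducible over $\R$ and $k\geq2$;
\item[(ii)] $P$ is a product of pairwise non-proportional real linear forms, and the reflections in their kernels generate an infinite group.
\end{enumerate}
Fix $M$ so large that, for large $N$, every $r\in\cP_N$ with $\|r\|\leq e^{-MN}$ is bounded by $e^{-N}$ on the ball of radius $2$ in $\C^d$, together with its first and second derivatives. Let $W_N\subset\cH_N$ be subspaces such that
\begin{equation}\label{eqWN}
\min_{q\in\cP_{N-k}}\|Y-Pq\|\leq e^{-MN}\|Y\|\quad\text{for all }Y\in W_N.
\end{equation}
We shall show that $\dim W_N=o(\dim\cH_N)$. Three auxiliary results are needed.

Let $\cG$ be the manifold of oriented two-dimensional subspaces of $\R^d$, with its invariant probability measure $d\gamma$. We call its elements \emph{planes}, and also regard them as oriented great circles. The restriction of $P$ to a plane is a binary form. The plane is \emph{non-real} if this form is not identically zero and has a zero which is not a complex multiple of a real vector.

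Let $x\in\gamma\cap\Sph$ be a simple zero of $P|_\gamma$. The reflection $\sigma_x$ in the hyperplane $\nabla P(x)^\perp$ fixes $x$, and $x$ is also a simple zero of $P$ on $\sigma_x\gamma$. We call $\sigma_x\gamma$ a \emph{reflection} of $\gamma$. Since $x$ depends smoothly on $\gamma$ and the operation is its own inverse, reflections are given by countably many diffeomorphisms between open subsets of $\cG$. The \emph{class} of $\gamma$ is the set of planes obtained from $\gamma$ by finitely many reflections.

\begin{lemma}\label{LemClass}
For almost every $\gamma\in\cG$, the class of $\gamma$ is infinite or contains a non-real plane.
\end{lemma}

\begin{proof}
Since $P$ is squarefree, it has $k$ distinct complex projective zeros on almost every plane. The same is then true on every member of the class of almost every plane.

In case (ii) such a class is an orbit of a countably infinite subgroup of $O(d)$. As $d\geq3$, an orthogonal map other than $\pm I$ fixes only a null set of planes. Hence almost every class is infinite.

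Consider case (i). If $\nabla P$ vanishes at all real zeros of $P$, then almost every plane is non-real. Otherwise the real cone $\{P=0\}$ has smooth pieces, which are not flat because $P$ has no linear factor. We can then find orthonormal vectors $x_0$ and $v_0$ with
\begin{equation*}
P(x_0)=0,\quad\nabla P(x_0)\neq0,\quad\partial_{v_0}P(x_0)=0,\quad\partial_{v_0}^2P(x_0)\neq0.
\end{equation*}
We may assume that the last number is negative. For orthonormal pairs $(x,v)$ near $(x_0,v_0)$ with $P(x)=0$ we have
\begin{equation*}
P(x\cos t+v\sin t)=\alpha t-\beta t^2+O(t^3),
\end{equation*}
where $\alpha=\partial_vP(x)$ and $\beta$ is bounded below by a positive constant. For small $\alpha>0$ there is exactly one other zero in a fixed neighborhood of $t=0$. It equals $\alpha/\beta+O(\alpha^2)$, and the derivative there is $-\alpha+O(\alpha^2)$. Reflection at this zero restores the initial situation, with $\alpha+O(\alpha^2)$ in place of $\alpha$. Given $m$, we can therefore make $m$ successive reflections near $x_0$ if $\alpha$ is small enough. The quantity $x\cdot v_0$ increases strictly from each zero to the next, and each circle contains only two zeros near $x_0$. So the $m+1$ planes are distinct, even without their orientations.

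Now consider sequences $\gamma_0,\dots,\gamma_m$ of distinct two-dimensional subspaces of $\C^d$ with $\gamma_j=\sigma_{x_j}\gamma_{j-1}$. Here $x_j$ is a simple zero of $P$ on $\gamma_{j-1}$ with $\nabla P(x_j)\cdot\nabla P(x_j)\neq0$, and $\sigma_{x_j}$ is defined by means of the complex bilinear form. By Chevalley's theorem, the possible $\gamma_0$ form a constructible subset of the complex Grassmannian. By the preceding paragraph and the implicit function theorem, this set has interior points. It therefore contains a non-empty Zariski open set, and hence the complexification of almost every real plane. If the class of such a plane contains no non-real plane, then the whole sequence is real and belongs to the class. Since $m$ is arbitrary, the lemma follows.
\end{proof}

For a plane $\gamma$ with oriented orthonormal basis $e,e'$ let
\begin{equation*}
G_\gamma(x)=c_N\big((e+ie')\cdot x\big)^N\in\cH_N,
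\end{equation*}
where $c_N>0$ is chosen so that $\|G_\gamma\|=1$. This polynomial is determined up to a factor of modulus one. With $\lambda=(d-2)/2$, the number $c_N^2=(d/2)_N/N!$ is comparable to $N^\lambda$. Let $Q_N$ be the orthogonal projection of $\cH_N$ onto $W_N$, and set
\begin{equation*}
b_N(\gamma)=\|Q_NG_\gamma\|^2=\max\{|\langle Y,G_\gamma\rangle|^2:Y\in W_N,\ \|Y\|\leq1\}.
\end{equation*}
Since $\cH_N$ is irreducible under $SO(d)$, Schur's lemma gives
\begin{equation}\label{eqSchur}
\frac{\operatorname{tr}A}{\dim\cH_N}=\int_\cG\langle AG_\gamma,G_\gamma\rangle\,d\gamma
\end{equation}
for every linear operator $A$ on $\cH_N$. In particular the integral of $b_N$ is $\dim W_N/\dim\cH_N$.

\begin{lemma}\label{LemNonreal}
If $\gamma$ is non-real, then $b_N(\gamma)\to0$.
\end{lemma}

\begin{proof}
Take $\gamma$ to be the $(x_1,x_2)$-plane, and use the coordinates $z=x_1+ix_2$, $w=x_1-ix_2$, $y=(x_3,\dots,x_d)$ on $\C^d$. A non-real zero satisfies $|z|\neq|w|$, and conjugation interchanges $|z|$ and $|w|$. Hence $P(1,w_0,0)=0$ for some $w_0$ with $|w_0|<1$. For $Y_N\in W_N$ with $\|Y_N\|\leq1$ define
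\begin{equation*}
F_N(w,y)=c_N^{-1}Y_N\big(1,w,y/\sqrt N\big).
\end{equation*}
The monomial $z^N$ is orthogonal to all other monomials of degree $N$ in $z,w,y$, so $F_N(0,0)=\langle Y_N,G_\gamma\rangle$.

We claim that the $F_N$ are locally uniformly bounded on $\{|w|<1\}\times\C^{d-2}$. The reproducing kernel of $\cH_N$ on the sphere is $\frac{N+\lambda}{\lambda}C_N^\lambda(x\cdot x')$. From the generating function of the Gegenbauer polynomials $C_N^\lambda$ we obtain, for $x\in\C^d$,
\begin{equation*}
|Y_N(x)|^2\leq\frac{N+\lambda}{\lambda}\sum_{j=0}^N\frac{(\lambda)_{N-j}(\lambda)_j}{(N-j)!\,j!}\,s_1^{N-j}s_2^j,
\end{equation*}
where $s_1+s_2=2|x|^2$ and $s_1s_2=|x\cdot x|^2$. At the point with coordinates $(1,w,y/\sqrt N)$ we have $2|x|^2=1+|w|^2+O(1/N)$ and $x\cdot x=w+O(1/N)$. Thus $s_1=1+O(1/N)$ and $s_2=|w|^2+O(1/N)$, locally uniformly. The right hand side is then $O(N^\lambda)=O(c_N^2)$, which proves the claim.

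The equation $4\partial_z\partial_wY_N+\Delta_yY_N=0$ and Euler's identity give
\begin{equation*}
4(N-1-w\partial_w-y\cdot\nabla_y)\partial_wF_N+N\Delta_yF_N=0.
\end{equation*}
Every limit $F$ of a subsequence therefore solves $4\partial_wF+\Delta_yF=0$. For fixed $y$, Hurwitz's theorem provides $w_N\to w_0$ with $P(1,w_N,y/\sqrt N)=0$. By (\ref{eqWN}) we have $F_N(w_N,y)\to0$, so $F(w_0,\cdot)=0$. The differential equation shows that all derivatives of $F$ with respect to $w$ vanish at $w_0$. Hence $F=0$, and $F_N(0,0)\to0$.
\end{proof}

For real zeros we use semiclassical measures, with parameter $\hbar=1/N$. For each $N$ in some sequence choose a non-empty orthonormal family in $W_N$. After passing to a subsequence, there is a probability measure $\widetilde\fm$ on the unit cotangent bundle of $\Sph$ with the following property. For every semiclassical pseudodifferential operator $A$, the average of $\langle AY,Y\rangle$ over the family tends to the integral of the principal symbol of $A$ against $\widetilde\fm$. This measure is invariant under the geodesic flow. We refer to \cite[Chapter 5]{Zwor12}, where the proofs apply equally to averages. By the invariance, $\widetilde\fm$ is the integral of the normalized arc length on great circles against a probability measure $\fm$ on $\cG$. We call $\fm$ a \emph{limit measure}.

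The next lemma is the transversal case of the law of reflection of G\'erard and Leichtnam \cite{GeLe93}. We give the short argument.

\begin{lemma}\label{LemReflect}
Every limit measure is preserved by the local diffeomorphisms $\gamma\mapsto\sigma_x\gamma$.
\end{lemma}

\begin{proof}
Let $x_0\in\Sph$ be a simple zero of $P$ on $\gamma_0$. Choose geodesic normal coordinates $(s,x')$ on the sphere near $x_0$ in which $\{P=0\}$ is given by $s=0$. To a great circle crossing $s=0$ we associate the pair $(x',\xi')$, formed by the point of crossing and the tangential part of the unit covector. Let $a(x',\xi')$ be a smooth function supported near the pair belonging to $\gamma_0$, so that $|\xi'|<1$ on its support. Each pair in the support belongs to exactly two oriented great circles. One is close to $\gamma_0$, the other is its reflection, and they cross in opposite senses.

Let $A=\chi(s)a(x',\hbar D_{x'})$, where $\chi$ is a cutoff equal to one near $0$, and let $L=-\hbar^2(\Delta_{\Sph}+N(N+d-2))$. By (\ref{eqWN}), a unit vector $Y\in W_N$ differs by $O(e^{-N})$ in $C^2(\Sph)$ from a function $u=Pq$. Thus $Lu=O(e^{-N})$. Both $u$ and $Au$ vanish for $s=0$, so Green's formula yields
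\begin{equation*}
\frac i\hbar\int_{s>0}([L,A]u)\,\overline u=\frac i\hbar\int_{s>0}\big(Au\,\overline{Lu}-ALu\,\overline u\big)\longrightarrow0,
\end{equation*}
uniformly in $Y$.

The principal symbol of $\frac i\hbar[L,A]$ is a non-zero constant multiple of the derivative of $\chi a$ along the geodesic flow. Tangential operators may be used to test $\widetilde\fm$, since $Y$ has frequencies of size $1/\hbar$. The sharp cutoff at $s=0$ is also permitted, because the flow is transversal to $s=0$ on the support of $a$, so that this part of $\{s=0\}$ has measure zero. Hence the derivative of $\chi a$ has integral zero over $\{s>0\}$ with respect to $\widetilde\fm$. Integrating first along each great circle, we find that $a$ has the same $\fm$-integral over the circles near $\gamma_0$ as over their reflections. Since $a$ is arbitrary, this proves the lemma.
\end{proof}

\begin{theorem}\label{ThmCone}
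Let $P$ satisfy (i) or (ii). If the subspaces $W_N\subset\cH_N$ satisfy (\ref{eqWN}), then $\dim W_N=o(N^{d-2})$.
\end{theorem}

\begin{proof}
We first relate $b_N$ to the limit measures by the usual calculus of coherent states, cf. \cite{Simo80}. The operators $L_{rs}=-i\hbar(x_r\partial_s-x_s\partial_r)$, $r<s$, are self-adjoint on $\cH_N$ and have norm at most one. Their symbols $\ell_{rs}$ are constant along great circles, and they are the Pl\"ucker coordinates which embed $\cG$ in a Euclidean space. For the $(x_1,x_2)$-plane we have $L_{12}G_\gamma=G_\gamma$, while $\sum L_{rs}^2=1+(d-2)/N$ on $\cH_N$. By rotation,
\begin{equation*}
\sum_{r<s}\|(L_{rs}-\ell_{rs}(\gamma))G_\gamma\|^2=\frac{d-2}N\quad\text{for all }\gamma\in\cG.
\end{equation*}
Let $p$ be a polynomial in the $\ell_{rs}$, and let $\widehat p$ be the same polynomial in the $L_{rs}$, with some fixed order of the factors. Then
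\begin{equation}\label{eqcoh}
\|\widehat p\,G_\gamma-p(\gamma)G_\gamma\|\to0\quad\text{uniformly in }\gamma.
\end{equation}

Let $Y_N\in W_N$ be unit vectors with limit measure $\fm$. If $p(\gamma)=1$, then (\ref{eqcoh}) gives
\begin{equation*}
\limsup|\langle Y_N,G_\gamma\rangle|^2\leq\lim\|\widehat p^{\,*}Y_N\|^2=\int|p|^2\,d\fm.
\end{equation*}
The infimum over such $p$ is $\fm(\{\gamma\})$. By Lemma \ref{LemReflect}, all members of a class have the same mass. Hence $b_N(\gamma)\to0$ whenever the class of $\gamma$ is infinite.

Suppose now that $\dim W_N/\dim\cH_N\to c>0$ along a subsequence. We may assume that $b_N\to b$ in the weak$^*$ topology of $L^\infty(\cG)$, and that orthonormal bases of the $W_N$ have a limit measure $\fm$. Formula (\ref{eqSchur}) with $A=Q_N\widehat p$, together with (\ref{eqcoh}), shows that
\begin{equation*}
c\,d\fm=b\,d\gamma.
\end{equation*}
By dominated convergence, $\fm$ vanishes on the set of planes with an infinite class. By Lemma \ref{LemNonreal} it also vanishes on the set of non-real planes, and then, by Lemma \ref{LemReflect}, on the union of their classes. The remaining planes form a null set by Lemma \ref{LemClass}. Thus $\fm=0$, which is a contradiction.
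\end{proof}

\section{The lower bound for products of linear forms}

In this section $P$ is a non-zero real multiple of $\prod_\alpha(v_\alpha\cdot x)$, where the $v_\alpha$ are real unit vectors. We assume that the hyperplanes $H_\alpha=v_\alpha^\perp$ are distinct, and that the reflections $\sigma_\alpha$ in them generate a finite group. A positive proportion of the harmonic polynomials is now divisible by $P$, so the second component of the operator $S$ in (\ref{eqS}) is needed.

We begin with a form of Neumann's expansion in Bessel functions, see \cite[Chapter 16]{Wats44}. Let $t$ be a scalar variable and $y\in\C^{d-2}$. For a polynomial $a(y)$ and a power series $g=\sum_it^ig_i(y)$ define, for $\mu\geq0$ and $\nu\geq1$,
\begin{align*}
J_\mu a&=\sum_{i\geq0}\frac{(-1)^i\mu!}{4^i\,i!\,(\mu+i)!}\,t^{\mu+2i}\Delta_y^ia,\\
\Lambda_\nu g&=\sum_{0\leq i\leq\nu/2}\frac{(\nu-i-1)!}{4^i\,i!\,(\nu-1)!}\,\Delta_y^ig_{\nu-2i}.
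\end{align*}
The coefficients in both sums have modulus at most $4^{-i}i!^{-2}$. By (\ref{eqLap}), the operators $J_\mu$ and $\Lambda_\nu$ have norm $\preceq1$ on polynomials of degree at most $n$, for $\mu,\nu\leq n$. They shift the total degree by $\mu$ and $-\nu$ respectively.

Write $x=(t\cos\theta,t\sin\theta,y)$. Separation of variables shows that the harmonic polynomials are exactly the finite sums
\begin{equation}\label{eqmodes}
\sum_{\mu\geq0}\big(\sin(\mu\theta)J_\mu a_\mu+\cos(\mu\theta)J_\mu a_\mu'\big)
\end{equation}
with polynomials $a_\mu(y)$ and $a_\mu'(y)$.

\begin{lemma}\label{LemNeumann}
We have $\Lambda_\nu J_\nu a=a$, and $\Lambda_\nu J_\mu a=0$ for $\mu\neq\nu$.
\end{lemma}

\begin{proof}
Only the case $\mu=\nu-2s$ with $s\geq1$ needs an argument. Then $\Lambda_\nu J_\mu a$ is a multiple of
\begin{equation*}
\sum_{i=0}^s(-1)^i\binom si\frac{(\nu-i-1)!}{(\nu-s-i)!}\,\Delta_y^sa.
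\end{equation*}
The sum is an $s$-th difference of a polynomial of degree $s-1$ in $i$, so it vanishes.
\end{proof}

\begin{theorem}\label{ThmFlat}
Let $P$ be as above. Let $\varphi\neq0$ be a real homogeneous polynomial with $\deg\varphi<\deg P$, and suppose that $\varphi\neq\partial_aP$ for all $a\in\R^d$. Then the restrictions of $S$ to $\cH_{\leq n}$ are almost coercive.
\end{theorem}

\begin{proof}
Let $Y\in\cH_{\leq n}$ and $\eta=\|SY\|$. By the definition of $S$ there are polynomials $q,r,r'$ and a harmonic polynomial $Y'$, all of degree at most $n$, with
\begin{equation*}
Y=Pq+r,\qquad\varphi q\equiv Y'+r'\pmod P,\qquad\|r\|,\|r'\|\leq\eta.
\end{equation*}
We shall eliminate $Y'$ exactly, so no bound for it is needed. Write $\partial_\alpha$ for the derivative in the direction $v_\alpha$, and let $\delta_\alpha$ be the rational function $\varphi/\partial_\alpha P$ on $H_\alpha$. On $H_\alpha$ we have $Y=r$ and $\partial_\alpha Y=q\,\partial_\alpha P+\partial_\alpha r$. With Lemma \ref{LemCauchy} we get
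\begin{equation}\label{eqodd}
\|Y+Y\circ\sigma_\alpha\|\preceq\eta
\end{equation}
and
\begin{equation}\label{eqfirst}
Y'-\delta_\alpha\partial_\alpha Y=-r'-\delta_\alpha\partial_\alpha r\quad\text{on }H_\alpha.
\end{equation}

\emph{Case 1: every $\delta_\alpha$ is a polynomial.} These functions are homogeneous of degree at most zero. They do not all vanish, since $P$ does not divide $\varphi$. Hence $\deg\varphi=\deg P-1$, the $\delta_\alpha$ are real constants, and
\begin{equation*}
\varphi=\sum_\alpha\delta_\alpha\frac P{v_\alpha\cdot x},
\end{equation*}
because the difference of the two sides vanishes on every $H_\alpha$. By hypothesis there is no $a$ with $\delta_\alpha=a\cdot v_\alpha$ for all $\alpha$. So the affine reflections $s_\alpha(x)=\sigma_\alpha x-2\delta_\alpha v_\alpha$ have no common fixed point, and they generate an infinite group. Their linear parts generate a finite group. Therefore some product of the $s_\alpha$ is a translation by a vector $\tau\neq0$.

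Let an isometry $g(x)=wx+b$ act on pairs of polynomials by
\begin{equation*}
(Y,Y')\cdot g=\det w\,\big(Y\circ w,\ (Y'+\partial_bY)\circ w\big).
\end{equation*}
This is the expansion of $\det w\,(Y+\varepsilon Y')(wx+\varepsilon b)$ to first order in $\varepsilon$, so it is a linear right action. Each fixed $g$ acts with norm $\preceq1$. Put $Z=Y'-\delta_\alpha\partial_\alpha Y$, which is harmonic. Then
\begin{equation*}
(Y,Y')-(Y,Y')\cdot s_\alpha=\big(Y+Y\circ\sigma_\alpha,\ Z+Z\circ\sigma_\alpha+\delta_\alpha\partial_\alpha(Y+Y\circ\sigma_\alpha)\big).
\end{equation*}
This has norm $\preceq\eta$, by (\ref{eqodd}), (\ref{eqfirst}) and Lemma \ref{LemCauchy}. By telescoping, the same holds with any fixed product of the $s_\alpha$ in place of $s_\alpha$. For the translation it says that $\|\partial_\tau Y\|\preceq\eta$.

Choose orthonormal coordinates with $\tau$ along the $x_1$-axis. The requirement that $Y(0,x_2,\dots,x_d)$ be divisible by $x_2^2$ consists of $O(n^{d-2})$ linear conditions. If it is fulfilled, Lemma \ref{LemCauchy} gives
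\begin{equation*}
\|Y\|\preceq\|Y-Y(0,x_2,\dots,x_d)\|\preceq\|\partial_\tau Y\|\preceq\eta.
\end{equation*}

\emph{Case 2: some $\delta_\alpha$ is not a polynomial.} Its denominator is a product of linear forms, so it has a pole along some intersection $H_\alpha\cap H_\beta$. Choose orthonormal coordinates $x=(\xi,y)\in\R^2\times\R^{d-2}$ in which this intersection is $\{\xi=0\}$. Let $H_1,\dots,H_m$ be those of our hyperplanes which contain it, so that $m\geq2$. We parametrize $H_j$ by $(te_j,y)$, where $e_j=(\cos\theta_j,\sin\theta_j)$, $0\leq\theta_j<\pi$ and $\theta_1=0$. The normals are oriented so that $\partial_j=t^{-1}\partial_\theta$ on $H_j$.

Write $P=P_1(\xi)P_2(\xi,y)$, where $P_1$ is the product of the linear forms of $H_1,\dots,H_m$. Let $P_1'(\theta)$ denote the derivative of $P_1(\cos\theta,\sin\theta)$. On $H_j$ we have
\begin{equation*}
\partial_jP=t^{m-1}P_1'(\theta_j)P_2(te_j,y).
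\end{equation*}
Let $\varphi_0(\xi,y)$ be the non-zero part of $\varphi$ of lowest degree in $\xi$. Because there is a pole, this degree equals $m-1-p$ for some $p$ with $1\leq p\leq m-1$. Thus
\begin{equation*}
\delta_j=t^{-p}\sum_{i\geq0}t^i\delta_{ji}(y),\qquad\delta_{j0}(y)=\frac{\varphi_0(e_j,y)}{P_1'(\theta_j)P_2(0,y)}.
\end{equation*}
The $\delta_{j0}$ do not all vanish identically, since $\varphi_0$ has degree less than $m$ in $\xi$. Choose a real point $y_0$ with $P_2(0,y_0)\neq0$ at which the real numbers $\lambda_j=\delta_{j0}(y_0)$ are not all zero. We move the origin of the variable $y$ to $y_0$. This affects norms only by factors $\preceq1$, and homogeneity will not be used again. The functions $t^p\delta_j$ are now holomorphic near a fixed closed polydisc about the origin.

For a binary form $F$ of degree $m-2$ we have $\sum_jF(e_j)/P_1'(\theta_j)=0$. This is the residue theorem for $(F/P_1)(\xi_1d\xi_2-\xi_2d\xi_1)$ on the projective line. We apply it to $\varphi_0$ at the chosen point, multiplied by $(\xi_1\pm i\xi_2)^{p-1}$, and obtain
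\begin{equation}\label{eqresidue}
\sum_{j=1}^m\lambda_je^{\pm i(p-1)\theta_j}=0.
\end{equation}

The reflections $\sigma_1,\dots,\sigma_m$ generate a dihedral group of some order $2m'$. Here $m'\geq m$, and every $\theta_j$ is a multiple of $\pi/m'$. Let $\widetilde Y$ be the average of $\det w\,(Y\circ w)$ over this group. By (\ref{eqodd}) we have $\|Y-\widetilde Y\|\preceq\eta$. By (\ref{eqmodes}),
\begin{equation*}
\widetilde Y=\sum_\mu\sin(\mu\theta)J_\mu a_\mu,\qquad\partial_j\widetilde Y|_{H_j}=\sum_\mu\mu\cos(\mu\theta_j)\,t^{-1}J_\mu a_\mu,
\end{equation*}
where $\mu$ runs over the positive multiples of $m'$ and $\deg a_\mu\leq n-\mu$. Let $\mathbf a=(a_{\mu,\beta})$ be the vector of the Taylor coefficients of the $a_\mu$. It depends linearly on $Y$, and $\|\mathbf a\|\preceq\|\widetilde Y\|\preceq\|\mathbf a\|$.

Since $\mu\geq p+1$, the functions $\delta_j\partial_j\widetilde Y$ are holomorphic on the polydisc. By (\ref{eqfirst}) we have $|t^p(Y'-\delta_j\partial_j\widetilde Y)|\preceq\eta$ there. Hence the Taylor coefficients of $Y'|_{H_j}-\delta_j\partial_j\widetilde Y$ of order at most $n$ are $\preceq\eta$. For each positive multiple $\mu\leq n$ of $m'$ put $\nu=\mu-p+1\geq2$, and define
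\begin{equation*}
A_\mu=\sum_{j=1}^m\lambda_j\cos(\mu\theta_j)\,\Lambda_\nu\big(\delta_j\partial_j\widetilde Y\big).
\end{equation*}
As $e^{i\mu\theta_j}=\pm1$, equation (\ref{eqresidue}) says that $\sum_j\lambda_j\cos(\mu\theta_j)e^{\pm i\nu\theta_j}=0$. By (\ref{eqmodes}) and Lemma \ref{LemNeumann}, the sum defining $A_\mu$ therefore vanishes if $\delta_j\partial_j\widetilde Y$ is replaced by $Y'|_{H_j}$. It follows that
\begin{equation}\label{eqAsmall}
\text{the Taylor coefficients of }A_\mu\text{ of order at most }n-\mu\text{ are }\preceq\eta.
\end{equation}

We claim that $A_\mu$ involves only those $a_{\mu'}$ with $\mu'\leq\mu$. The contribution of $a_{\mu'}$ to $\delta_j\partial_j\widetilde Y$ is divisible by $t^{\mu'-p-1}$, so only indices $\mu'\leq\mu+2$ can occur. The index $\mu+1$ is not a multiple of $m'$. The index $\mu+2$ is one only if $m'=m=2$, and then $p=1$, $\theta_2=\pi/2$, $\delta_{20}=-\delta_{10}$ and $\lambda_2=-\lambda_1$. In that case $a_{\mu+2}$ enters with the factor $(\mu+2)(\lambda_1\delta_{10}-\lambda_2\delta_{20})=0$. This proves the claim.

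Put $D_i=\sum_j\lambda_j\delta_{ji}$. The contribution of $a_\mu$ itself to $A_\mu$ is
\begin{equation*}
\mu\left(D_2a_\mu-\frac{D_0\,\Delta_ya_\mu}{4(\mu+1)}+\frac{\Delta_y(D_0a_\mu)}{4(\mu-p)}\right).
\end{equation*}
This is a differential operator of second order applied to $a_\mu$. Its principal part is $\kappa_\mu D_0\Delta_y$, where
\begin{equation*}
\kappa_\mu=\frac{\mu(p+1)}{4(\mu-p)(\mu+1)}\geq\frac1{2(n+1)},\qquad D_0(0)=\sum_j\lambda_j^2>0.
\end{equation*}

Impose the $O(n^{d-2})$ linear conditions $a_{\mu,\beta}=0$ for $\beta_1\leq1$. To each remaining unknown $a_{\mu,\beta}$ assign the coefficient of $y^\beta/y_1^2$ in $A_\mu$. This coefficient equals $\kappa_\mu D_0(0)\beta_1(\beta_1-1)a_{\mu,\beta}$ plus a combination of unknowns which are earlier in the lexicographic order of $(\mu,|\beta|,\beta_1)$. We obtain a triangular matrix of size $O(n^{d-1})$ and norm $\preceq1$, whose diagonal entries are at least $D_0(0)/(n+1)$. By Lemma \ref{LemTri} these matrices are almost coercive.

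Given $\varepsilon>0$, we conclude from (\ref{eqAsmall}) that $\|\mathbf a\|\preceq\eta$ for all $Y$ in a subspace of $\cH_{\leq n}$ of codimension at most $\varepsilon n^{d-1}$, provided $n$ is large. Here the constant depends on $\varepsilon$. On this subspace
\begin{equation*}
\|Y\|\leq\|Y-\widetilde Y\|+\|\widetilde Y\|\preceq\eta=\|SY\|,
\end{equation*}
as required.
\end{proof}

\end{document}
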